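\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{The Wiman-Edge pencil and the field with four elements}
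\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Looijenga uniformized the moduli space of genus $6$ curves with a faithful $\Af_5$-action by an index $18$ subgroup of $\PSL_2(\Z)$, and described the stable curves over its five cusps. We give a short, elementary proof of their theorem. The $18$ cosets are the solutions of $x^2+y^2+z^2+xyz=1$ over $\F_4$ that are not defined over $\F_2$. The cusps are read off from the plane sections $z=\mathrm{const}$, and the outer automorphism of $\Af_5$ acts as the Frobenius map. One local model, the quotient of $\C^2$ by a dihedral group, supplies all the degenerations.
\end{abstract}

\tableofcontents

\section{Introduction}

The genus $6$ curve with $\Sf_5$-symmetry found by Wiman \cite{Wiman} moves in a pencil of curves with $\Af_5$-symmetry, as Edge \cite{Edge} showed nearly a century later. Dolgachev, Farb and Looijenga \cite{DFL} used the quintic del Pezzo surface to prove that this \emph{Wiman-Edge pencil} contains every smooth genus $6$ curve with a faithful $\Af_5$-action. Farb and Looijenga \cite{FL} then identified its base with a noncongruence modular curve. For later work on the pencil and on the Wiman curve, see \cite{Stover,HY}.

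The purpose of this paper is to give a simpler proof of the uniformization theorem \cite[Theorem 1.1]{FL}. (The second half of \cite{FL}, on the arithmetic of the Wiman curve, is not treated here.) By an \emph{icosahedral curve} we mean a compact connected Riemann surface of genus $6$ with a faithful $\Af_5$-action. Isomorphisms are required to commute with $\Af_5$, and families are complex-analytic. A family is \emph{universal} if every family is its pullback, along a unique map and by a unique isomorphism. We write $\Hf$ for the upper half plane.

\begin{theorem}[{\bf Farb-Looijenga}]\label{thm:main}
There is a universal family of icosahedral curves $\Cs_{\Bc^\circ}\to\Bc^\circ$ with base $\Bc^\circ=\Gamma\bs\Hf$, where $\Gamma\subset\PSL_2(\Z)$ is torsion-free of index $18$. It has the following properties.
\begin{enumerate}
\item[(i)] Passing from a curve to its quotient orbifold induces the projection $\Gamma\bs\Hf\to\PSL_2(\Z)\bs\Hf$.

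\item[(ii)] The group $\Gamma$ has five cusps, of widths $2,3,3,5,5$. Adding them to $\Bc^\circ$ gives a curve $\Bc$ of genus zero.

\item[(iii)] The family extends, with its $\Af_5$-action, to a Deligne-Mumford stable family $\Cs_\Bc\to\Bc$. All components of the fiber over a cusp are rational. The dual graph of this fiber is the Petersen graph for width $2$, the complete graph $K_5$ for width $3$, and a single vertex with six loops for width $5$.

\item[(iv)] Twisting the action by the outer automorphism of $\Af_5$ defines an involution $\iota$ of $\Bc$. It is induced by an element of order two of $\PSL_2(\Z)$ that normalizes $\Gamma$, and so acts on $\Gamma$ as conjugation by that element. It swaps the two cusps of width $3$ and the two cusps of width $5$.
\end{enumerate}
\end{theorem}

The proof describes $\Gamma$ in closed form. Write $\F_4=\{0,1,\omega,\bar\omega\}$, where $\bar a=a^2$, and put
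\[
X:=\{(x,y,z)\in\F_4^3\ssm\F_2^3\;:\;x^2+y^2+z^2+xyz=1\}.
\]
The generators $R\tau=1/(1-\tau)$ and $S\tau=-1/\tau$ of $\PSL_2(\Z)$ will act on $X$ by
\begin{equation}\label{eq:action}
R(x,y,z)=(y,z,x),\qquad S(x,y,z)=(x+yz,\,z,\,y).
\end{equation}
Then $\Gamma$ is the stabilizer of $(\omega,1,1)$, and the element in (iv) is $S$.

As in \cite{FL}, we view an icosahedral curve as a cover of a sphere with four branch points. The proof given there constructs Hurwitz stacks in general, sorts pairs of permutations into cases, counts factorizations in each case, and connects the cases by braid moves on explicit permutations. It refers to the compactification theory of \cite{BR} for the stable extension.

We use instead the fact that the involutions of $\Af_5\cong\SL_2(\F_4)$ are just the nonzero vectors of $\F_4^2$. One trace identity then classifies the covers, and the index, connectedness, absence of torsion, cusps and involution all follow from \eqref{eq:action}. No permutations are multiplied. The stable extension is written down directly, and its dual graphs are determined by counting. We use no result of \cite{DFL} or \cite{FL}, and no stacks or mapping class groups. The prerequisites are covering space theory and the classical moduli theory of elliptic curves.

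The ingredients have a history. Trace coordinates go back to Fricke, and over finite fields to Macbeath \cite{Mac}; McCullough and Wanderley \cite{MW} used them to study Nielsen equivalence in $\SL_2(\F_q)$. Chen \cite{Chen1,Chen2} realized noncongruence modular curves as spaces of covers of elliptic curves, related them to Markoff-type cubics, and tabulated by computer the examples coming from $\Af_5$. Cutting such a cubic into conics on which a generator acts linearly is a standard device, used for instance in \cite{BGS}. Closest to our computation is the work of Dubrovin and Mazzocco \cite{DuM} on triples of unipotent matrices in $\SL_2(\C)$ and triples of reflections: $X$ is a characteristic $2$ counterpart of the braid orbit they attach to the great dodecahedron. The local model in \S\ref{subsec:cusps} is the familiar one from the theory of admissible covers \cite{HM,BR}.

\section{Icosahedral curves and a cubic surface over $\F_4$}

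Throughout, $G:=\SL_2(\F_4)$. This group has order $60$ and acts faithfully on the five points of $\Pb^1(\F_4)$, which identifies it with $\Af_5$. In this section we show that $X$ labels the icosahedral curves with a given quotient, and we determine how $\PSL_2(\Z)$ permutes the labels.

\subsection{Building a curve from sixty triangles}

Let $C$ be an icosahedral curve. Point stabilizers are cyclic, so the nontrivial ones have order $2$, $3$ or $5$. If $G\bs C$ has genus $h$ and $n_k$ branch points of order $k$, the Riemann-Hurwitz formula reads
\[
10=60(2h-2)+30n_2+40n_3+48n_5 .
\]
For $h\ge1$ the right side is $0$ or at least $30$, so $h=0$. Reducing modulo $5$ gives $n_5=0$, and then $3n_2+4n_3=13$ gives $(n_2,n_3)=(3,1)$. Thus $G\bs C$ is a sphere with orbifold points of orders $3,2,2,2$, as was noted in \cite{DFL}. From now on \emph{orbifold} means an orbifold of this type. A \emph{$G$-cover} of an orbifold is a connected Galois cover with deck group identified with $G$ and with exactly these ramification orders. By the same formula, it is an icosahedral curve.

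For $\tau\in\Hf$ let $P_\tau$ be the quotient of $\C$ by the maps $u\mapsto\pm u+m+n\tau$ with $m,n\in\Z$. We give the image of $0$ order $3$, and the images of the three half periods order $2$. The double cover of an orbifold branched at its four special points is an elliptic curve, with origin over the point of order $3$. Hence every orbifold is isomorphic to some $P_\tau$, and the isomorphisms $P_\tau\to P_{\tau'}$ are the maps
\[
\varphi_\gamma:u\mapsto u/(c\tau+d),\qquad\text{one for each }
\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\PSL_2(\Z)\text{ with }\gamma\tau=\tau'.
\]
They satisfy $\varphi_{\gamma\delta}=\varphi_\gamma\varphi_\delta$.

Let $\Delta_\tau\subset\C$ be the triangle with vertices $0,1,\tau$. Folding each side at its midpoint produces $P_\tau$: the vertices become the point of order $3$ and the midpoints become the points of order $2$. Given a $G$-cover $C\to P_\tau$, choose a lift $\ell:\Delta_\tau\to C$. Let $g_1,g_2,g_3\in G$ be the involutions that fix the lifted midpoints of $[1,\tau]$, $[\tau,0]$, $[0,1]$ respectively. They are the monodromies along a standard system of loops around the points of order $2$. So by the Riemann existence theorem, \emph{the isomorphism classes of $G$-covers of $P_\tau$ correspond bijectively to the conjugacy classes of triples of involutions that generate $G$ and have product of order $3$.} Concretely, $C$ is tiled by the sixty triangles $g\ell(\Delta_\tau)$, and tile $g$ meets tile $gg_i$ along its $i$th side.

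\begin{lemma}\label{lem:moves}
If $C\to P_\tau$ has triple $(g_1,g_2,g_3)$, then its composites with $\varphi_R$ and $\varphi_S$ have triples $(g_2,g_3,g_1)$ and $(g_1,g_3,g_1g_2g_1)$ respectively.
\end{lemma}

\begin{proof}
The map $\varphi_R$ is induced by $u\mapsto(u-1)/(\tau-1)$, which sends $1,\tau,0$ to $0,1,R\tau$. So it only renumbers the sides cyclically.

The map $\varphi_S$ is induced by $u\mapsto(u-1)/\tau$, which sends $1,1+\tau,0$ to $0,1,S\tau$. Extend $\ell$ to the parallelogram with vertices $0,1,1+\tau,\tau$ by $\ell(1+\tau-u)=g_1\ell(u)$. The new triple consists of the involutions fixing the lifted midpoints of $[1+\tau,0]$, $[0,1]$ and $[1,1+\tau]$. These points are $\ell(\frac{1+\tau}2)$, $\ell(\frac12)$ and $g_1\ell(\frac\tau2)$, which are fixed by $g_1$, $g_3$ and $g_1g_2g_1$.
\end{proof}

\subsection{Involutions as vectors}

An element $g\ne1$ of $G$ satisfies $g^2+\tr(g)g+1=0$. Since $\lambda^2+\omega\lambda+1$ and $\lambda^2+\bar\omega\lambda+1$ are the two factors of $\lambda^4+\lambda^3+\lambda^2+\lambda+1$, we get
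\begin{equation}\label{eq:orders}
g\text{ has order }2,\ 3,\ 5\quad\text{according as}\quad \tr g=0,\quad \tr g=1,\quad \tr g\notin\F_2 .
\end{equation}
The Frobenius automorphism $g\mapsto\bar g$ changes some traces, so it represents the outer automorphism of $G$.

Let $\la\ ,\ \ra$ be the determinant form on $\F_4^2$; it is both alternating and symmetric. For $v\ne0$ define an involution $\sigma_v\in G$ by
\[
\sigma_v=1+N_v,\qquad N_v(u)=\la u,v\ra v .
\]
The image of $N_v$ is the line spanned by $v$, and $N_{cv}=c^2N_v$, so $\sigma_v$ determines $v$. Hence the $15$ nonzero vectors correspond bijectively to the $15$ involutions of $\Af_5$. Moreover $g\sigma_vg^{-1}=\sigma_{gv}$. To a triple of involutions $g_i=\sigma_{v_i}$ we attach the \emph{label}
\[
(x,y,z):=\big(\la v_2,v_3\ra,\ \la v_3,v_1\ra,\ \la v_1,v_2\ra\big).
\]

\begin{proposition}[{\bf Labeling the covers}]\label{prop:labels}
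The label is a bijection from the set of isomorphism classes of $G$-covers of $P_\tau$ onto $X$. The formulas \eqref{eq:action} define an action of $\PSL_2(\Z)$ on $X$. Composing a cover with $\varphi_\gamma$ changes its label $p$ to $\gamma p$, and twisting the $G$-action by the Frobenius automorphism changes $p$ to $\bar p$.
\end{proposition}

\begin{proof}
We have $\tr 1=\tr N_v=0$, $\tr(N_uN_v)=\la u,v\ra^2$ and $\tr(N_{v_1}N_{v_2}N_{v_3})=xyz$. Therefore
\[
\tr(g_ig_j)=\la v_i,v_j\ra^2,\qquad \tr(g_1g_2g_3)=x^2+y^2+z^2+xyz .
\]
By \eqref{eq:orders}, $g_1g_2g_3$ has order $3$ exactly when the label satisfies our cubic equation.

Each solution of this equation comes from exactly one $G$-orbit of triples of vectors. Indeed, by symmetry we may assume $z\neq0$. Then $(v_1,v_2)$ can be moved to $((1,0),(0,z))$, and this forces $v_3=(x/z,y)$. All three vectors are nonzero unless two coordinates vanish. So we must discard $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, and these are all the solutions in $\F_2^3$.

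For a label in $X$, some $g_ig_j$ has trace outside $\F_2$ and hence order $5$. The group generated by the $g_i$ then has order divisible by $30$, and so equals the simple group $G$. This proves the first assertion.

The two moves of Lemma \ref{lem:moves} replace $(v_1,v_2,v_3)$ by $(v_2,v_3,v_1)$ and by $(v_1,v_3,v_2+zv_1)$. This gives the formulas \eqref{eq:action}. As they do not involve $\tau$, and $\varphi_{\gamma\delta}=\varphi_\gamma\varphi_\delta$, they define an action. The last assertion holds because $\overline{\sigma_v}=\sigma_{\bar v}$.
\end{proof}

\subsection{The action of the modular group}

Let $T:=R^{-1}S$. Then $T\tau=\tau+1$ and $T(x,y,z)=(y,\,x+yz,\,z)$.

\begin{proposition}[{\bf The eighteen points}]\label{prop:orbits}
The set $X$ consists of five $\la T\ra$-orbits, of lengths $2,3,3,5,5$, and $p\mapsto\bar p$ swaps the two orbits of length $3$ and the two of length $5$. The group $\PSL_2(\Z)$ acts transitively on $X$, with torsion-free stabilizers.
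\end{proposition}

\begin{proof}
On the plane with last coordinate $z$, the map $T$ acts by the matrix $\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)\in G$, whose order is a prime given by \eqref{eq:orders}. A fixed point of $T$ has the form $(0,0,z)$ or $(x,x,0)$, and is not in $X$. So the orbits in $X$ have length $2$ for $z=0$, length $3$ for $z=1$, and length $5$ otherwise. To count them, write the equation as
\[
x^2+zxy+y^2=(1+z)^2 .
\]
\begin{description}
\item[$z=0$:] This is the line $x+y=1$, which has two points in $X$.
\item[$z=1$:] This is the union of the conjugate lines $y=\omega x$ and $y=\bar\omega x$. Each is $T$-invariant and has three points in $X$.
\item[$z=\omega,\bar\omega$:] The quadratic form on the left has no nontrivial zero, as $\F_4$ contains no primitive fifth root of unity. Squaring is bijective, so each of the five lines through the origin contains exactly one solution.
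\end{description}
This proves the first sentence.

Every point of $X$ has a coordinate outside $\F_2$, so a power of $R$ moves it into one of the two orbits of length $5$. These two are joined by $R(\bar\omega,0,\omega)=(0,\omega,\bar\omega)$. Hence the action is transitive.

Finally, a nontrivial torsion element of $\PSL_2(\Z)$ is conjugate to $S$ or $R^{\pm1}$. A fixed point of $S$ has the form $(x,0,0)$, and is not in $X$. A fixed point $(x,x,x)\in X$ of $R$ would satisfy $x^2+x^3=1$, which is impossible since $x^3=1$ for $x\neq0$.
\end{proof}

\section{The universal family and its degenerations}

Let $\Gamma$ be the stabilizer of $p_0:=(\omega,1,1)\in X$. By Proposition \ref{prop:orbits} it is torsion-free of index $18$. We denote by $C(p,\tau)$ the $G$-cover of $P_\tau$ with label $p$.

\subsection{Uniformization of the base}

We first recall what happens with parameters. In a family of icosahedral curves, near a point with stabilizer of order $m$, averaging gives a fiber coordinate $\xi$ on which the stabilizer acts by a character. The quotient map is then $\xi\mapsto\xi^m$. So the quotient by $G$ is a family of orbifolds: locally on the base, it is a family of spheres with four disjoint sections. Two standard facts apply to such families.
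\begin{enumerate}
\item[(A)] \emph{Locally on the base, a family of orbifolds is pulled back from $\{P_\tau\}_{\tau\in\Hf}$, and an isomorphism between two such pullbacks is $\varphi_\gamma$ for a unique $\gamma$.} Indeed, once the points of order $2$ are numbered, families are classified by the cross ratio. The cross ratio of $P_\tau$ is Legendre's covering map $\Hf\to\C\ssm\{0,1\}$, whose deck group is the kernel of the renumbering homomorphism $\PSL_2(\Z)\twoheadrightarrow\Sf_3$.

\item[(B)] \emph{In a family of orbifolds, a $G$-cover of one fiber extends to a family of $G$-covers of the nearby fibers, uniquely up to a unique isomorphism that is the identity on the given cover.} Indeed, locally on the base the complement of the sections is topologically a product, so the unramified cover extends uniquely. Along a section of order $m$ it is filled in by the charts $\xi\mapsto\xi^m$.
\end{enumerate}

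\begin{proof}[Proof of Theorem \ref{thm:main}, except for (iii)]
Since $G$ has trivial center, a $G$-cover has no nontrivial automorphism over its orbifold. Labels are locally constant in a family of $G$-covers of the $P_\tau$, because $\Delta_\tau$ moves continuously. So by (B) the curves $C(p,\tau)$ form a family over $X\times\Hf$. By Proposition \ref{prop:labels}, each $\varphi_\gamma$ lifts to a unique isomorphism
\begin{equation}\label{eq:lift}
C(p,\tau)\cong C(\gamma p,\gamma\tau),
\end{equation}
and by (B) these lifts define a holomorphic action of $\PSL_2(\Z)$ on the family. The action on the base $X\times\Hf$ is properly discontinuous. It is also free, since stabilizers are finite on $\Hf$ and torsion-free on $X$. The quotient is therefore a family $\Cs_{\Bc^\circ}$ of icosahedral curves over
\[
\PSL_2(\Z)\bs(X\times\Hf)=\Gamma\bs\Hf=\Bc^\circ ,
\]
with fiber $C(p_0,\tau)$ over $\Gamma\tau$.

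By (A), (B) and Proposition \ref{prop:labels}, any family of icosahedral curves is locally pulled back from $X\times\Hf$, and two such presentations differ locally by a unique element of $\PSL_2(\Z)$. So locally the family is a pullback of $\Cs_{\Bc^\circ}$ in exactly one way. By uniqueness these local presentations patch together, and $\Cs_{\Bc^\circ}$ is universal.

The quotient orbifold of $C(p_0,\tau)$ is $P_\tau$, which is (i).

The cusps of $\Gamma$ correspond to the $\la T\ra$-orbits in $X$, the width being the length of the orbit. So their widths are $2,3,3,5,5$. Since $\PSL_2(\Z)\bs\Hf$ has orbifold Euler characteristic $-1/6$, we get $\chi(\Bc)=-18/6+5=2$. This is (ii).

For (iv), observe that $Sp_0=(\omega+1,1,1)=\bar p_0$. The formulas \eqref{eq:action} commute with $p\mapsto\bar p$, so $p_0$ and $\bar p_0$ have the same stabilizer. Thus $S\Gamma S^{-1}=\Gamma$. The twist of $C(p_0,\tau)$ is $C(\bar p_0,\tau)=C(Sp_0,\tau)$, which is isomorphic to $C(p_0,S\tau)$ by \eqref{eq:lift}. Hence $\iota(\Gamma\tau)=\Gamma S\tau$. On cusps $\iota$ acts as $p\mapsto\bar p$ does on $\la T\ra$-orbits, and Proposition \ref{prop:orbits} finishes the proof.
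\end{proof}

\begin{remark}[{\bf The Wiman curve}]
An involution of the Riemann sphere has two fixed points. Those of $\iota$ are the cusp of width $2$ and the image of $\sqrt{-1}$. So $C(p_0,\sqrt{-1})$ is the only icosahedral curve isomorphic to its twist. The square of this isomorphism commutes with $G$, and so is the identity. Thus this is the only icosahedral curve whose action extends to $\Sf_5$. Its extra automorphisms do not commute with $G$, which is why they do not interfere with the universal property.
\end{remark}

\subsection{The fibers over the cusps}\label{subsec:cusps}

We build a stable family over a disk, and then use the universal property to recognize it as the family near a given cusp.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For small $s\ne0$ let $Q_s$ be the $w$-sphere with a point of order $3$ at $\infty$ and points of order $2$ at the roots of $(w-1)(w^2-4s)$. The associated elliptic curve has
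\[
j=\frac{16(1+12s)^3}{s(1-4s)^2},
\]
so $s$ is a local coordinate at the cusp of $\PSL_2(\Z)\bs\Hf$, say for $|s|<\epsilon$ with $\epsilon\le1/64$. Fix a cusp of $\Gamma$, of width $e$. It has a punctured neighborhood $U\subset\Bc^\circ$ that is a connected covering of degree $e$ of $\{0<|s|<\epsilon\}$. Choose a point of $U$, represented by a $G$-cover $f:C\to Q_{s_0}$.

\medskip\noindent\emph{The local model.}
Cover the sphere by the disks $I=\{|w|<1/2\}$ and $O=\{|w|>1/4\}\cup\{\infty\}$. The branch points $\pm2\sqrt s$ lie in $I\ssm O$, and $1,\infty$ lie in $O\ssm I$. The orbifold fundamental group of $I\subset Q_{s_0}$ is $\la a,b\mid a^2=b^2=1\ra$, where $ab$ runs around the annulus $I\cap O$. Let $r$ be the order of the monodromy of $f$ along $ab$. Seen from $O$, this monodromy is a product of elements of orders $2$ and $3$, so it is nontrivial and $r\in\{2,3,5\}$. A component of $f^{-1}I$ is thus a Galois cover of $I$ whose group $D\subset G$ is dihedral of order $2r$. There is only one connected Galois cover of $I$ of degree $2r$ with this branching, since its kernel must be generated by $(ab)^r$.

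Now consider the map
\[
\pi:\C^2\to\C^2,\qquad(\xi,\eta)\mapsto(w,t)=(\xi^r+\eta^r,\ \xi\eta).
\]
It is the quotient by the dihedral group generated by $(\xi,\eta)\mapsto(\eta,\xi)$ and the maps $(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta)$ with $\zeta^r=1$. Its branch locus is $w^2=4t^r$, and away from the origin the ramification has order two. Let $\Db=\{|t|^r<\epsilon\}$ and choose $t_0\in\Db$ with $t_0^r=s_0$. The conic $\xi\eta=t_0$ is a connected cover of the $w$-plane branched only inside $I$, so $\pi^{-1}(I\times\{t_0\})$ is connected. We may therefore identify it with our component of $f^{-1}I$, and the deck group of $\pi$ with $D$.

\medskip\noindent\emph{Gluing.}
The two spaces
\[
G\times_D\pi^{-1}(I\times\Db)\longrightarrow I\times\Db,\qquad f^{-1}O\times\Db\longrightarrow O\times\Db
\]
are unramified over $(I\cap O)\times\Db$. Over $(I\cap O)\times\{t_0\}$ both are $G$-equivariantly identified with $f^{-1}(I\cap O)$. As $\Db$ is contractible, this identification extends over $(I\cap O)\times\Db$. Gluing along it gives a smooth surface $Z$ with $G$-action, finite over $\Pb^1\times\Db$.

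The proper map $t:Z\to\Db$ is a submersion except at the $[G:D]=30/r$ copies of the origin of $\C^2$, where $t=\xi\eta$. We have $Z_{t_0}=C$. Hence $Z_t$ is a $G$-cover of $Q_{t^r}$ for all $t\neq0$, and their limit $Z_0$ is a connected curve with $30/r$ nodes.

The classifying map $\Db\ssm\{0\}\to\Bc^\circ$ lifts $t\mapsto s=t^r$ and sends $t_0$ into $U$. So it is a covering of $U$, of degree $r/e$. Since $r$ is prime and $e>1$, we have $r=e$, and this map is an isomorphism onto $U$. Thus $Z$ extends $\Cs_{\Bc^\circ}$ across the cusp.

\medskip\noindent\emph{The central fiber.}
The normalization of $Z_0$ covers the $w$-sphere with degree $60$ and with ramification orders $r,2,3$ over $0,1,\infty$. Its Euler characteristic is therefore
\[
60\left(\tfrac1r+\tfrac12+\tfrac13-1\right)=\tfrac{60}r-10>0 .
\]
Since $G$ permutes its components transitively, they are all spheres, and there are $30/r-5$ of them. This gives the following counts.
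\[
\begin{array}{l|ccc}
\text{width }r&2&3&5\\ \hline
\text{components}&10&5&1\\
\text{nodes}&15&10&6\\
\text{points over nodes on each component}&3&4&12
\end{array}
\]
The last row shows that $Z_0$ is stable. Its dual graph is connected, and $G$ is transitive on the vertices.

For $r=5$ the graph is one vertex with six loops.

For $r=3$ the simple group $G$ acts on the five vertices as the full alternating group. Some pair of distinct vertices is joined, so all ten pairs are. This uses all the edges, and the graph is $K_5$.

For $r=2$ a vertex stabilizer has order $6$. It normalizes the group generated by a $3$-cycle, and so is the stabilizer of the pair of letters fixed by that cycle. Thus the vertices are the $2$-element subsets of $\{1,\dots,5\}$. The unordered pairs of distinct vertices form two $\Af_5$-orbits: $15$ disjoint pairs and $30$ overlapping pairs. At least one orbit consists of joined pairs, and there are only $15$ edges. So the edges join exactly the disjoint pairs, and the graph is the Petersen graph.
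\end{proof}

\begin{remark}[{\bf The total space}]
A stable extension over a smooth curve is unique \cite[\S1]{DM}, so $\Cs_\Bc$ does not depend on the choices made. The construction also shows that the surface $\Cs_\Bc$ is smooth, and that the stabilizer of a node over a cusp of width $r$ is dihedral of order $2r$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BR} J.~Bertin and M.~Romagny, \textit{Champs de Hurwitz}, M\'em.\ Soc.\ Math.\ Fr.\ \textbf{125--126}, 2011.

\bibitem{BGS} J.~Bourgain, A.~Gamburd and P.~Sarnak, \textit{Markoff triples and strong approximation}, C.~R.\ Math.\ Acad.\ Sci.\ Paris \textbf{354} (2016), 131--135.

\bibitem{Chen1} W.~Y.~Chen, \textit{Moduli interpretations for noncongruence modular curves}, Math.\ Ann.\ \textbf{371} (2018), 41--126; arXiv:1510.05687.

\bibitem{Chen2} W.~Y.~Chen, \textit{Nonabelian level structures, Nielsen equivalence, and Markoff triples}, Ann.\ of Math.\ \textbf{199} (2024), 301--443; arXiv:2011.12940.

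\bibitem{DM} P.~Deligne and D.~Mumford, \textit{The irreducibility of the space of curves of given genus}, Publ.\ Math.\ IH\'ES \textbf{36} (1969), 75--109.

\bibitem{DFL} I.~Dolgachev, B.~Farb and E.~Looijenga, \textit{Geometry of the Wiman-Edge pencil, I: algebro-geometric aspects}, Eur.\ J.\ Math.\ \textbf{4} (2018), 879--930.

\bibitem{DuM} B.~Dubrovin and M.~Mazzocco, \textit{Monodromy of certain Painlev\'e-VI transcendents and reflection groups}, Invent.\ Math.\ \textbf{141} (2000), 55--147.

\bibitem{Edge} W.~L.~Edge, \textit{A pencil of four-nodal plane sextics}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{89} (1981), 413--421.

\bibitem{FL} B.~Farb and E.~Looijenga, \textit{Geometry of the Wiman-Edge pencil and the Wiman curve}, arXiv:1912.12280.

\bibitem{HM} J.~Harris and D.~Mumford, \textit{On the Kodaira dimension of the moduli space of curves}, Invent.\ Math.\ \textbf{67} (1982), 23--86.

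\bibitem{HY} M.~Horie and T.~Yamauchi, \textit{An explicit Belyi map for the Wiman sextic and cusp forms for a noncongruence subgroup}, arXiv:2608.30798.

\bibitem{Mac} A.~M.~Macbeath, \textit{Generators of the linear fractional groups}, Proc.\ Sympos.\ Pure Math.\ \textbf{12}, Amer.\ Math.\ Soc., 1969, 14--32.

\bibitem{MW} D.~McCullough and M.~Wanderley, \textit{Nielsen equivalence of generating pairs of $\SL(2,q)$}, Glasg.\ Math.\ J.\ \textbf{55} (2013), 481--509.

\bibitem{Stover} M.~Stover, \textit{Geometry of the Wiman-Edge monodromy}, arXiv:2012.15708.

\bibitem{Wiman} A.~Wiman, \textit{Ueber die algebraischen Curven von den Geschlechtern $p=4,5$ und $6$, welche eindeutige Transformationen in sich besitzen}, Bihang till Kongl.\ Svenska Vetenskaps-Akad.\ Handlingar \textbf{21} (1895), Afd.~1, No.~3.

\end{thebibliography}
\end{document}
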